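# Which Signals Does ℓ¹-Synthesis Recover? Matching Sampling Rates for Arbitrary Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines, up to one logarithmic factor, how many Gaussian measurements ℓ¹-synthesis needs for an arbitrary signal in an arbitrary dictionary. The sampling rate is known to be the statistical dimension of a linearly transformed descent cone, but the available explicit bounds are one-sided and can be off by a power of the dimension. We introduce a deterministic parameter $s_*$, the *certified sparsity*, and prove that the rate lies between $c\,s_*$ and $C\,s_*\log(ed/s_*)$, where $d$ is the number of atoms. No assumption on coherence, conditioning or uniqueness of representations is made. The same parameter governs approximate recovery: the reconstruction error is bounded from both sides by distances to the signals of small certified sparsity. The converse bounds rest on a theorem about all closed convex cones, proved by optimal transport, which places each cone inside an elliptic cone whose parameters are controlled by its statistical dimension. As a consequence, one second-order cone program evaluates the sampling rate up to the logarithm. With a second logarithm, this extends to every regularizer given by a linear program, including ℓ¹-analysis.

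## 1 Introduction

Compressive sensing reconstructs a signal from few linear measurements by using that it consists of few elementary pieces. We work with the benchmark acquisition model of the field.

> **Model 1.1 (Noisy Gaussian measurements).** A signal $x_0\in\mathbb R^n$ is observed through $y=Ax_0+e$. The matrix $A\in\mathbb R^{m\times n}$ has independent standard Gaussian entries, and $e\in\mathbb R^m$ is arbitrary noise.

The elementary pieces are the columns of a *dictionary* $D=[d_1,\dots,d_d]\in\mathbb R^{n\times d}$. We assume that they span $\mathbb R^n$, since otherwise one can restrict to their span. For a tolerance $\eta\ge0$, the *synthesis basis pursuit* returns

$$
\hat X=D\cdot\Big(\operatorname*{argmin}_{z\in\mathbb R^d}\|z\|_1\quad\text{s.t.}\quad\|y-ADz\|_2\le\eta\Big).\tag{BP$_\eta$}
$$

If $D$ is an orthonormal basis, an $s$-sparse signal needs a number of measurements of order $s\log(en/s)$. The dictionaries used in practice are redundant and coherent, and for them this rule fails. März, Boyer, Kahn and Weiss [MBKW23] identified the sampling rate as the statistical dimension of a linearly transformed $\ell^1$-descent cone. They bounded it from above in two ways, and showed numerically that equally sparse signals can have very different rates. This leaves open what should take the place of sparsity.

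### 1.1 What This Paper Shows

We address three questions.

- **(Q1)** Which explicit property of a signal and a dictionary is both necessary and sufficient for recovery from $m$ measurements?
- **(Q2)** Which signals can be recovered approximately, and how accurately?
- **(Q3)** Can the rate be read off from a deterministic convex program, also for other regularizers?

Let $\bar x$ be the signal $x$, rescaled so that its minimal $\ell^1$-representation has norm one. Our answers are based on the *certified sparsity*

$$
s_*(x)=\min_{T\subseteq[d],\;v\in\mathbb R^n}\Big\{\#T+\|v\|_2^2\;:\;|\langle v,d_j\rangle|+\operatorname{dist}\big(d_j,\operatorname{span}\{d_i:i\in T\}\big)\le\langle v,\bar x\rangle\ \text{ for all }j\Big\}.
$$

In words, one pays for a set of atoms and for the energy of a dual certificate. The certificate must leave every atom as much slack as that atom's distance from the chosen span.

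- **(C1)** For every dictionary and every signal, the sampling rate lies between $s_*/52$ and $11\,s_*\log(e+2d/s_*)$ (Theorem 3.3). Both ends are attained up to constants.
- **(C2)** With $m$ measurements, all signals with $s_*\lesssim m/\log(ed)$ are recovered simultaneously and robustly. Conversely, every output of (BP$_\eta$) has $s_*\lesssim m\log(ed)$, whatever the data and the tolerance. This bounds the error for arbitrary signals from both sides (Theorem 3.5).
- **(C3)** Every closed convex cone lies in an elliptic cone with parameters bounded by four times its statistical dimension (Theorem 4.1). This yields a second-order cone program for the sampling rate (Theorem 4.3). A variant covers all regularizers given by linear programs (Theorem 4.5).

The results do not give the exact constant of the phase transition, and our converse statements concern Gaussian measurements only.

### 1.2 Related Literature

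#### 1.2.1 Sufficient Conditions

Early guarantees for (BP$_\eta$) require a restricted isometry or null space property of $D$ [RSV08, CCL20]. The dictionary-based null space property of [CWW14] characterizes uniform recovery for a given matrix $A$, but does not provide a number of measurements.

The geometric theory of [CRPW12, ALMT14] locates the transition at the statistical dimension. The fluctuations around this value are now understood in detail [FW26, Kab26], and those results take the value itself as an input.

The closest work is [MBKW23]. Its main estimate combines the size of the maximal support with the *circumangle* of the remaining cone. For ℓ¹-analysis, an explicit upper bound is given in [GKM21].

The mechanism behind our *upper* bound is known. Certificates that are affine in the randomness appear in [CR13]. Distances of atoms to the span of an index set enter the weighted compatibility factors of Dalalyan, Hebiri and Lederer [DHL17]. Ortelli and van de Geer [OvdG21] combine them with artificially enlarged supports and interpolating vectors. Both papers bound prediction errors from above.

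#### 1.2.2 Necessary Conditions

Lower bounds are available for particular dictionaries, such as total variation [CX15]. Bellec [Bel18] shows that a compatibility constant is necessary for fast Lasso rates. Kelner, Koehler, Meka and Rohatgi [KKMR21] derive failure of basis pursuit for correlated designs from a weak compatibility condition. These obstructions do not match the sufficient conditions in general.

#### 1.2.3 The Gap Closed Here

To our knowledge, no explicit parameter was known to bound the sampling rate from both sides for all dictionaries and signals. The main point of this paper is the converse: whenever ℓ¹-synthesis succeeds, a certificate of the simple form above exists.

The proof uses several ideas from elsewhere. These are Caffarelli's contraction theorem [Caf00], the fact that a convex body contains its inertia ellipsoid [KLS95], and column selection by volume [GT01, GS12]. The upper bound combines Šidák's inequality with Gaussian concentration, as is common in discrepancy theory [Rot17].

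### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $I$ for the identity. The vector $g$ is standard Gaussian, with law $\gamma$ and density $\varphi$. The Euclidean projection onto a closed convex set $S$ is $\Pi_S$. We set $L_T=\operatorname{span}\{d_i:i\in T\}$. The symbols $\lesssim$ and $\asymp$ hide numerical constants. Statement numbers of [MBKW23] refer to its arXiv version.

## 2 A Primer on Cones and Gaussian Measure

For a closed convex cone $C\subseteq\mathbb R^n$, let $C^*=\{v:\langle v,h\rangle\ge0\text{ for all }h\in C\}$. The *statistical dimension* of $C$ is

$$
\delta(C)=\mathbb E\|\Pi_Cg\|^2=\mathbb E\operatorname{dist}^2(g,C^*).
$$

It is monotone in $C$ and at least $1/2$ if $C\ne\{0\}$. It differs from the squared conic mean width by at most one [ALMT14].

Let $K=\operatorname{conv}\{\pm d_j\}$, and let $f(x)=\min\{\|z\|_1:Dz=x\}$ be its gauge. For $x\neq0$, put $\bar x=x/f(x)$, and let $F_x$ be the smallest face of $K$ containing $\bar x$. The descent cone of $f$ at $x$ is

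$$
C_x=\operatorname{cone}\{\pm d_j-\bar x:j\in[d]\}.
$$

It depends only on $F_x$, and it is the image under $D$ of the $\ell^1$-descent cone at any minimal representer of $x$.

The set $\hat X$ consists of the minimizers of $f$ subject to $\|y-Ax\|\le\eta$ [MBKW23, Section 3.2]. Noiseless recovery of $x$ is therefore equivalent to $C_x\cap\ker A=\{0\}$. Moreover, if $\|y-Ax\|\le\eta$, then every $\hat x\in\hat X$ satisfies

$$
\|\hat x-x\|\le\frac{2\eta}{\lambda_{\min}(A;C_x)},\qquad\lambda_{\min}(A;C)=\min_{h\in C,\ \|h\|=1}\|Ah\|.\tag{2.1}
$$

We use the following published results.

**Theorem 2.1 (Phase transition).** *Let $C\neq\{0\}$ be a closed convex cone and $\delta=\delta(C)$.*

*(a) [Gor88, CRPW12] For $u>0$, we have $\lambda_{\min}(A;C)\ge\sqrt{m-1}-\sqrt\delta-u$ with probability at least $1-e^{-u^2/2}$.*

*(b) [ALMT14, Theorem 7.1] If $m\le\delta/2$, then $\mathbb P(C\cap\ker A=\{0\})\le4e^{-c_0\delta}$ for a numerical constant $c_0>0$.*

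**Theorem 2.2 (Gaussian tools).**

*(a) [Šid67] The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures.*

*(b) [Tal96] Every closed set $S$ satisfies $\mathbb E\operatorname{dist}^2(g,S)\le2\log(1/\gamma(S))$.*

*(c) [Caf00, McC97] Let $P\subseteq\mathbb R^k$ be closed and convex with nonempty interior. There is a 1-Lipschitz gradient of a convex function, $\Phi:\mathbb R^k\to P$, such that $\Phi(g)$ has law $\gamma(\,\cdot\mid P)$. It is injective on a set of full measure, and*

$$
\varphi(\Phi(z))\det\nabla\Phi(z)=\gamma(P)\,\varphi(z)\quad\text{for almost every }z.\tag{2.2}
$$

## 3 Certified Sparsity and Signal Recovery

### 3.1 Certificates

**Definition 3.1 (Certified sparsity).** Let $x\ne0$. For $T\subseteq[d]$ and $v\in\mathbb R^n$, the *residual* and the *slack* of the $j$-th atom are

$$
r_j(T)=\operatorname{dist}(d_j,L_T),\qquad\mu_j(v)=\langle v,\bar x\rangle-|\langle v,d_j\rangle|.
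$$

The pair $(T,v)$ is a *certificate* for $x$ if $r_j(T)\le\mu_j(v)$ for all $j$. The *certified sparsity* $s_*(x)$ is the minimum of $\#T+\|v\|^2$ over all certificates. We set $s_*(0)=0$.

Choosing a basis for $T$ and $v=0$ shows that $s_*\le n$.

**Lemma 3.2.** *A certificate $(T,v)$ for $x$ is also a certificate for every $x'\neq0$ with $\bar x'\in F_x$. Furthermore, $F_x\subseteq L_T$ and $\dim F_x+1\le\#T$.*

In particular, $\mathcal X_k=\{x:s_*(x)\le k\}$ is a finite union of closed polyhedral cones. Each of them has dimension at most $k$.

### 3.2 The Sampling Rate

The following theorem is our main result.

**Theorem 3.3 (Two-sided sampling rate).** *For every dictionary $D\in\mathbb R^{n\times d}$ and every signal $x\ne0$,*

$$
\frac{s_*(x)}{52}\;\le\;\delta(C_x)\;\le\;11\,s_*(x)\,\log\Big(e+\frac{2d}{s_*(x)}\Big).
$$

The proof is given in Appendix A.2. By Theorem 2.1, noiseless recovery succeeds with high probability once $m\gtrsim s_*\log(ed/s_*)$. If $m\le s_*/104$, it succeeds with probability at most $4e^{-c_0s_*/52}$.

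**Remark 3.4.**

(a) For an $s$-sparse vector in an orthonormal basis, $s_*=\min\{2s,n\}$ and $\delta\asymp s\log(en/s)$. Hence the upper bound is attained. Repeating the atoms of an orthonormal basis of $\mathbb R^{2s}$ gives $s_*=2s$ and $\delta\asymp s$ for arbitrarily large $d$. Hence the lower bound is attained too. When $s_*$ is proportional to $d$, the two bounds agree up to a constant.

(b) If the minimal representer is unique, coefficient and signal recovery are equivalent [MBKW23, Lemma 3.2], so the theorem covers both. Its upper bound transfers to sub-Gaussian measurements through [MBKW23, Theorem 3.8].

(c) Gaussian rows with an invertible covariance $S$ are handled by replacing $D$ with $S^{1/2}D$. For $D=I$, this gives the sample complexity of basis pursuit under an arbitrary correlated design. In that case $r_j(T)$ is the conditional standard deviation of the $j$-th regressor given those in $T$.

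### 3.3 Stable and Robust Recovery

For a general signal, define

$$
\sigma_k(x_0)=\operatorname{dist}(x_0,\mathcal X_k).
$$

This quantity takes over the role of the best $k$-term approximation error.

**Theorem 3.5 (Two-sided error bounds).** *There are numerical constants $c_1,c_2$ such that the following holds for every dictionary under Model 1.1.*

*(a) Let $1\le k\le n$ and $m\ge c_1k\log(ed/k)$. With probability at least $1-e^{-m/64}$, simultaneously for all $x_0\in\mathcal X_k$ and $\|e\|\le\eta$, every $\hat x\in\hat X$ satisfies $\|\hat x-x_0\|\le4\eta/\sqrt m$.*

*For an arbitrary fixed $x_0$, with probability at least $1-2e^{-m/64}$, every tolerance $\eta\ge\|e\|+2\sqrt m\,\sigma_k(x_0)$ yields*

$$
\|\hat x-x_0\|\le\sigma_k(x_0)+4\eta/\sqrt m.
$$

*(b) Let $1\le m\le n$ and $k'=c_2m\log(ed/m)$. With probability at least $1-e^{-m}$, we have $\hat X\subseteq\mathcal X_{k'}$ simultaneously for all $y$ and $\eta$. In particular, for all $x_0$,*

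$$
\|\hat x-x_0\|\ge\sigma_{k'}(x_0).
$$

The proof is given in Appendix A.3. Part (b) applies to every estimator that minimizes $f$ among the signals with the same measurements. This includes the Lasso with any tuning rule. We summarize:

> *With a suitable tolerance, the noiseless error of ℓ¹-synthesis lies between $\sigma_{k'}(x_0)$ and $9\,\sigma_k(x_0)$, where $k$ and $k'$ equal $m$ up to logarithmic factors. The sets $\mathcal X_k$ are thus the signal model that the method actually implements.*

## 4 Two-Sided Bounds on the Statistical Dimension

### 4.1 An Elliptic Envelope

The circumangle of [MBKW23] compares a cone with a circular cone. Allowing elliptic cones leads to a comparison that is always available.

**Theorem 4.1 (Elliptic envelope).** *For every closed convex cone $C\subseteq\mathbb R^n$, there are $\theta\in\mathbb R^n$ and a symmetric matrix $0\preceq\Sigma\preceq I$ such that*

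$$
\|\Sigma^{1/2}h\|\le\langle\theta,h\rangle\ \text{ for all }h\in C,\qquad\|\theta\|^2\le4\delta(C),\qquad\operatorname{tr}(I-\Sigma)\le4\delta(C).
$$

The proof, in Appendix B.1, takes $\theta$ and $\Sigma$ to be the mean and covariance of a Gaussian vector conditioned to lie in $C^*$. Entropy bounds would give $\log(1/\gamma(C^*))$ in place of $\delta(C)$. For coherent dictionaries, $C^*$ can be arbitrarily thin, so that this quantity is unbounded. We instead compare the optimal transport map onto $C^*$ with the Euclidean projection onto $C^*$.

### 4.2 A Convex Program for the Sampling Rate

**Definition 4.2 (Elliptic dimension).** For a closed convex cone $C\subseteq\mathbb R^n$, let

$$
\kappa(C)=\min_{\theta\in\mathbb R^n,\;M\in\mathbb R^{n\times n}}\Big\{\|\theta\|^2+\|I-M\|_F^2\;:\;\|Mh\|\le\langle\theta,h\rangle\ \text{ for all }h\in C\Big\}.
$$

By the triangle inequality, it suffices to impose the constraint on generators of $C$. Thus $\kappa(C_x)$ is the value of a deterministic second-order cone program with $2d$ constraints.

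**Theorem 4.3.**

*(a) Every closed convex cone satisfies $\kappa(C)\le8\,\delta(C)$.*

*(b) If $C\ne\{0\}$ has $N$ generators, then $\delta(C)\le11\,\kappa(C)\log\big(e+N/\kappa(C)\big)$.*

*(c) For every dictionary and every $x\ne0$, we have $\kappa(C_x)\le s_*(x)\le20\,\kappa(C_x)$.*

Parts (a) and (b) are proved in Appendix B.2, and part (c) in Appendix A.2.

**Remark 4.4.** Let $C_L$ be the lineality space of $C$, and suppose that the pointed part of $C$ has circumangle $\alpha$ and axis $a$. Take $\theta=\tan\alpha\cdot a$, and let $M$ be the projection onto $(C_L+\mathbb Ra)^\perp$. This pair is feasible, so

$$
\kappa(C)\le\dim C_L+1+\tan^2\alpha.
$$

The geometric bound [MBKW23, Theorem 4.17] therefore corresponds to one feasible point of the program. Section 4.4 shows that this point can be far from optimal.

### 4.3 Other Polyhedral Regularizers

The descent cones of ℓ¹-analysis can have exponentially many generators. They do have short descriptions of the form

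$$
C^*=\{Bu:u\in\mathbb R^N,\ u\ge0,\ Eu=0\}.\tag{4.1}
$$

By linear programming duality, a description of this form and of polynomial size exists whenever the regularizer is computed by a linear program of polynomial size. Writing $W_j$ for the rows of a matrix $W\in\mathbb R^{N\times n}$, define

$$
\kappa_{B,E}=\inf_{u,W}\Big\{\|Bu\|^2+\|I-BW\|_F^2\;:\;Eu=0,\ EW=0,\ \|W_j\|\le u_j\text{ for all }j\Big\}.
$$

**Theorem 4.5.** *If the closed convex cone $C\ne\{0\}$ satisfies (4.1), then*

$$
\frac{\kappa_{B,E}}{18\log(4nN)}\;\le\;\delta(C)\;\le\;11\,\kappa_{B,E}\log\Big(e+\frac N{\kappa_{B,E}}\Big).
$$

**Corollary 4.6 (ℓ¹-analysis).** *Let $\Psi\in\mathbb R^{d\times n}$, let $\Psi x\ne0$ have support $S$, and let $C$ be the descent cone of $\|\Psi\cdot\|_1$ at $x$. Let $\kappa_\Psi$ be the infimum of $\|\Psi^\top w\|^2+\|I-\Psi^\top W\|_F^2$ over $\lambda\ge0$, $w\in\mathbb R^d$ and $W\in\mathbb R^{d\times n}$ subject to*

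$$
w_j=\lambda\operatorname{sign}(\Psi x)_j,\quad W_j=0\quad(j\in S),\qquad|w_j|+\|W_j\|\le\lambda\quad(j\notin S).
$$

*Then $\kappa_\Psi/\log(2nd)\lesssim\delta(C)\lesssim\kappa_\Psi\log(e+2d/\kappa_\Psi)$.*

Both statements are proved in Appendix B.3.

### 4.4 Examples

**Compatibility and width.** Consider one number that depends on the signal and one sequence that depends only on the dictionary:

$$
\Gamma(x)=\min_{v\in\partial f(x)}\|v\|^2,\qquad\rho_k=\min_{\#T\le k}\ \max_j\,r_j(T).
$$

For a certificate $(T,v)$, the number $\lambda=\langle v,\bar x\rangle$ is at least $\rho_{\#T}$. If $\lambda>0$, then $v/\lambda\in\partial f(x)$. Consequently,

$$
\|v\|^2\ge\Gamma(x)\,\rho_{\#T}^2,\qquad\text{and hence}\qquad52\,\delta(C_x)\ge\min_k\big(k+\Gamma(x)\rho_k^2\big).\tag{4.2}
$$

Suppose that a minimal representer uses $d_i$ and $d_j$ with opposite signs. Then $\Gamma(x)\ge4/\|d_i-d_j\|^2$. A single pair of nearly cancelling atoms therefore ties the sampling rate to the numerical rank of the *entire* dictionary. This is consistent with the high rate observed for the 2-sparse super-resolution signal in [MBKW23, Section 5.1].

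**Finely sampled parametric dictionaries.** Let the atoms be samples, on a uniform grid, of a $C^2$ curve $t\mapsto d(t)$ with $\|d(t)\|\le1$ and $\|d''(t)\|\le\beta$, where $\beta\ge1$. Let $x$ have a minimal representer supported on a set $S$ of $s$ grid points. Assume that some $v_0\in\partial f(x)$ satisfies

$$
|\langle v_0,d(t)\rangle|\le1-\varepsilon\min\{1,\operatorname{dist}(t,S)^2\}
$$

on the grid. Vectors of this kind are constructed in [CF14] for separated spikes.

Let $T$ consist of $S$ and one grid neighbour of each of its points. Linear interpolation bounds the residual at $t$ by $\beta\min\{1,\operatorname{dist}(t,S)^2\}$. Thus $(T,\beta v_0/\varepsilon)$ is a certificate, and

$$
s_*(x)\le2s+\beta^2\|v_0\|^2/\varepsilon^2 .
$$

The grid step does not appear, although the coherence tends to one as the grid is refined.

**Total variation in one dimension.** On the space of zero-mean vectors in $\mathbb R^n$, let $d_j$ be the centered unit step between positions $j$ and $j+1$. Then $f$ is the total variation.

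**Proposition 4.7.** *Let $x$ have $s\ge1$ jumps, at positions $j_1<\dots<j_s$ and with signs $\epsilon_1,\dots,\epsilon_s$. Put $j_0=0$, $j_{s+1}=n$ and $\epsilon_0=\epsilon_{s+1}=0$. Then*

$$
\Gamma(x)=\sum_{i=0}^s\frac{(\epsilon_{i+1}-\epsilon_i)^2}{j_{i+1}-j_i},\qquad s+\sqrt{n\Gamma(x)}\;\lesssim\;\delta(C_x)\;\lesssim\;\Big(s+\sqrt{n\Gamma(x)}\Big)\log^2(en).
$$

The proof is given in Appendix B.4. The formula covers every jump pattern. For equidistant jumps, $\Gamma\lesssim s^2/n$, which gives the near-linear rate of [GMS22]. For isolated spikes of length one, $\Gamma\asymp s$, which gives the rate $\sqrt{sn}$ of [CX15].

For a single interior spike, the rate is $\sqrt n$ up to logarithms, whereas the circumangle bound is trivial. Indeed, Lemma A.2 turns the feasible point of Remark 4.4 into a certificate with $\#T\le6$ and $\|v\|^2\le4\tan^2\alpha$. Since $\Gamma\ge4$ and $\rho_6^2\gtrsim n$ for $n\ge14$, (4.2) forces $\tan^2\alpha\gtrsim n$.

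## References

[ALMT14] D. Amelunxen, M. Lotz, M. B. McCoy, J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3 (2014).

[Bel18] P. C. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

[Caf00] L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* 214 (2000).

[CCL20] P. G. Casazza, X. Chen, R. G. Lynch. Preserving injectivity under subgaussian mappings and its application to compressed sensing. *Appl. Comput. Harmon. Anal.* 49 (2020).

[CF14] E. J. Candès, C. Fernandez-Granda. Towards a mathematical theory of super-resolution. *Comm. Pure Appl. Math.* 67 (2014).

[CR13] E. J. Candès, B. Recht. Simple bounds for recovering low-complexity models. *Math. Program.* 141 (2013).

[CRPW12] V. Chandrasekaran, B. Recht, P. A. Parrilo, A. S. Willsky. The convex geometry of linear inverse problems. *Found. Comput. Math.* 12 (2012).

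[CWW14] X. Chen, H. Wang, R. Wang. A null space analysis of the ℓ¹-synthesis method in dictionary-based compressed sensing. *Appl. Comput. Harmon. Anal.* 37 (2014).

[CX15] J.-F. Cai, W. Xu. Guarantees of total variation minimization for signal recovery. *Inf. Inference* 4 (2015).

[DHL17] A. S. Dalalyan, M. Hebiri, J. Lederer. On the prediction performance of the Lasso. *Bernoulli* 23 (2017).

[FW26] H. Fu, S. Wang. Log-concavity of conic intrinsic volumes. arXiv:2607.17278.

[GKM21] M. Genzel, G. Kutyniok, M. März. ℓ¹-analysis minimization and generalized (co-)sparsity: when does recovery succeed? *Appl. Comput. Harmon. Anal.* 52 (2021).

[GMS22] M. Genzel, M. März, R. Seidel. Compressed sensing with 1D total variation: breaking sample complexity barriers via non-uniform recovery. *Inf. Inference* 11 (2022).

[Gor88] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in ℝⁿ. *Lecture Notes in Math.* 1317 (1988).

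[GS12] V. Guruswami, A. K. Sinop. Optimal column-based low-rank matrix reconstruction. *SODA* (2012).

[GT01] S. A. Goreinov, E. E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. *Contemp. Math.* 280 (2001).

[Kab26] Z. Kabluchko. Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones. arXiv:2611.39126.

[KKMR21] J. Kelner, F. Koehler, R. Meka, D. Rohatgi. On the power of preconditioning in sparse linear regression. *FOCS* (2021).

[KLS95] R. Kannan, L. Lovász, M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. *Discrete Comput. Geom.* 13 (1995).

[MBKW23] M. März, C. Boyer, J. Kahn, P. Weiss. Sampling rates for ℓ¹-synthesis. *Found. Comput. Math.* 23 (2023). arXiv:2004.07175.

[McC97] R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997).

[OvdG21] F. Ortelli, S. van de Geer. Prediction bounds for higher order total variation regularized least squares. *Ann. Statist.* 49 (2021).

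[Rot17] T. Rothvoss. Constructive discrepancy minimization for convex sets. *SIAM J. Comput.* 46 (2017).

[RSV08] H. Rauhut, K. Schnass, P. Vandergheynst. Compressed sensing and redundant dictionaries. *IEEE Trans. Inf. Theory* 54 (2008).

[Šid67] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62 (1967).

[Tal96] M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6 (1996).

## A Proofs of Section 3

This appendix uses Theorem 4.1 and Theorem 4.3(a),(b). Their proofs in Appendices B.1 and B.2 are independent of it.

### A.1 Proof of Lemma 3.2

All slacks of a certificate are nonnegative. Hence $\langle v,\cdot\rangle$ attains its maximum over $K$ at $\bar x$, and it is constant on $F_x$. Replacing $\bar x$ by another point of $F_x$ thus leaves the slacks unchanged.

Every vertex of $F_x$ has the form $\pm d_j$ with $\mu_j(v)=0$. This forces $r_j(T)=0$, so $F_x\subseteq L_T$. The affine hull of $F_x$ does not contain the origin, which gives $\dim F_x+1\le\dim L_T\le\#T$. ∎

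### A.2 Proof of Theorem 3.3 and Theorem 4.3(c)

We first show that an approximating subspace can be replaced by a span of atoms.

**Lemma A.1 (Column selection).** *Let $L$ be a subspace of dimension $r$, and suppose that $\operatorname{dist}(d_j,L)\le\mu_j$ for all $j$. Then there is a set $T$ with $\#T\le2r$ and $r_j(T)\le2\mu_j$ for all $j$.*

*Proof.* The atoms with $\mu_j=0$ lie in $L$. Let $T_0$ index a basis of their span, and let $Q$ be the projection onto $L_{T_0}^\perp$. The space $L'=QL$ has dimension $r'=r-\#T_0$. For $\mu_j>0$, the vector $b_j=Qd_j/\mu_j$ satisfies $\operatorname{dist}(b_j,L')\le1$.

It suffices to find a set $T'$ of at most $2r'$ indices such that every $b_j$ is within distance $2$ of $\operatorname{span}\{b_i:i\in T'\}$. The set $T=T_0\cup T'$ then has the required properties.

If the $b_j$ span a space of dimension at most $2r'$, take a basis. Otherwise, choose $T'$ of size $2r'$ with maximal Gram determinant. Let $b_j$ have distance $\Delta>0$ from the resulting span, and let $G$ be the Gram matrix indexed by $T'\cup\{j\}$.

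By Cramer's rule and maximality, the largest diagonal entry of $G^{-1}$ is $(G^{-1})_{jj}=\Delta^{-2}$. The $2r'+1$ vectors lie within distance one of an $r'$-dimensional space. By the Eckart–Young theorem, the $r'+1$ smallest eigenvalues of $G$ therefore sum to at most $2r'+1$. The Cauchy–Schwarz inequality gives

$$
\frac{2r'+1}{\Delta^2}\ge\operatorname{tr}G^{-1}\ge\frac{(r'+1)^2}{2r'+1}.
$$

Hence $\Delta\le2$. ∎

**Lemma A.2.** *Suppose that a subspace $L_0$ and a vector $\theta$ satisfy $\operatorname{dist}(h,L_0)\le\langle\theta,h\rangle$ for all $h\in C_x$. Then $x$ has a certificate $(T,-2\theta)$ with $\#T\le2(\dim L_0+1)$.*

*Proof.* Put $L=L_0+\mathbb R\bar x$. Applying the hypothesis to $h=\pm d_j-\bar x$ gives

$$
\operatorname{dist}(d_j,L)\le\min_\pm\langle\theta,\pm d_j-\bar x\rangle=\mu_j(-\theta).
$$

Now apply Lemma A.1. ∎

*Lower bound in Theorem 3.3.* Write $\delta=\delta(C_x)$, and take $\theta,\Sigma$ from Theorem 4.1. Let $L_0$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue below $1/2$. Then

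$$
\dim L_0\le2\operatorname{tr}(I-\Sigma)\le8\delta,\qquad\operatorname{dist}(h,L_0)\le\sqrt2\,\|\Sigma^{1/2}h\|\le\langle\sqrt2\,\theta,h\rangle\quad(h\in C_x).
$$

Lemma A.2 yields $s_*(x)\le2(8\delta+1)+8\|\theta\|^2\le48\delta+2$. Since $-\bar x\in C_x$, we have $\delta\ge1/2$. Hence $s_*(x)\le52\delta$.

*Upper bound in Theorem 3.3.* Let $(T,v)$ be an optimal certificate, and let $M$ be the projection onto $L_T^\perp$. Lemma 3.2 gives $M\bar x=0$, so

$$
\|M(\pm d_j-\bar x)\|=r_j(T)\le\mu_j(v)\le\langle-v,\pm d_j-\bar x\rangle.
$$

Thus $(-v,M)$ is feasible in Definition 4.2, and $\kappa(C_x)\le s_*(x)$. The claim follows from Theorem 4.3(b) with $N=2d$, because $t\mapsto t\log(e+2d/t)$ is increasing.

*The bound $s_*\le20\kappa$.* Let $(\theta,M)$ be optimal for $\kappa=\kappa(C_x)$. As shown in Appendix B.2, we may assume that $M$ is symmetric with $0\preceq M\preceq I$.

Let $L_0$ be spanned by the eigenvectors of $M$ with eigenvalue below $1/2$. Then $\dim L_0\le4\|I-M\|_F^2$, and $\operatorname{dist}(h,L_0)\le\langle2\theta,h\rangle$ on $C_x$. Lemma A.2 gives

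$$
s_*(x)\le8\|I-M\|_F^2+2+16\|\theta\|^2\le16\kappa+2.
$$

Testing the constraint on a unit vector of $C_x$ shows that $\|I-M\|_F\ge1-\|\theta\|$. Therefore $\kappa\ge1/2$, and $s_*(x)\le20\kappa$. ∎

### A.3 Proof of Theorem 3.5

A face of $K$ of dimension $i-1$ is determined by $i$ affinely independent vertices. For $1\le k\le n$, it follows that

$$
\#\{\text{faces }F:\dim F+1\le k\}\le\sum_{i\le k}\binom{2d}{i}\le(2ed/k)^k.\tag{A.1}
$$

**(a)** By Lemma 3.2 and (A.1), the nonzero signals in $\mathcal X_k$ have at most $(2ed/k)^k$ different descent cones. Choose $c_1$ so large that this number is at most $e^{m/64}$, that $m\ge5$, and that each of these cones has $\delta\le m/64$. The last condition is possible by Theorem 3.3.

Apply Theorem 2.1(a) with $u=\sqrt m/4$ and take a union bound. With probability at least $1-e^{-m/64}$, all these cones satisfy $\lambda_{\min}(A;C_x)\ge\sqrt m/2$. The first claim now follows from (2.1); the case $x_0=0$ is trivial.

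For the second claim, let $x$ be a point of $\mathcal X_k$ closest to $x_0$. With probability at least $1-e^{-m/2}$, we have $\|A(x_0-x)\|\le2\sqrt m\,\sigma_k(x_0)$. Then $\|y-Ax\|\le\eta$, so $\|\hat x-x\|\le4\eta/\sqrt m$. The triangle inequality finishes the proof.

**(b)** For a face $G$ of $K$, let $V_G=\operatorname{span}(G-G)$. Almost surely, the following two statements hold for all faces:

- if $\dim G\ge m$, then $\operatorname{ran}A^\top\cap V_G^\perp=\{0\}$;
- if $\dim G<m$, then $\ker A\cap V_G=\{0\}$.

Let $x\ne0$ be any output of (BP$_\eta$). It minimizes $f$ on $x+\ker A$, so there is a nonzero $v\in\partial f(x)\cap\operatorname{ran}A^\top$. This vector exposes a face $G\supseteq F_x$ and is orthogonal to $V_G$. The first statement gives $\dim G<m$.

Let $h\in C_x\cap\ker A$. For small $t>0$, the point $\bar x+th$ lies in $K$. Since $\langle v,h\rangle=0$, it lies in $G$. Hence $h\in V_G$, and the second statement gives $h=0$. We have shown that

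$$
\dim F_x+1\le m\qquad\text{and}\qquad C_x\cap\ker A=\{0\}.
$$

Put $\delta_0=c\,m\log(ed/m)$ for a large numerical constant $c$. By (A.1) and Theorem 2.1(b), the probability that some face with these two properties has $\delta(C_x)>\delta_0$ is at most

$$
4\,(2ed/m)^m\,e^{-c_0\delta_0}\le e^{-m}.
$$

Outside this event, Theorem 3.3 gives $s_*(x)\le52\,\delta_0$ for every output $x$. ∎

## B Proofs of Section 4

### B.1 Proof of Theorem 4.1 (Elliptic Envelope)

Put $P=C^*$, $H=\operatorname{span}P$ and $k=\dim H$. If $k=0$, then $\delta(C)=n$, and we can take $\theta=0$ and $\Sigma=0$.

Otherwise, we work in $H$, where $P$ has nonempty interior. From now on, $g$ is standard Gaussian in $H$ and $\Pi=\Pi_P$. We have

$$
\delta(C)=n-k+\delta',\qquad\text{where}\quad\delta'=\mathbb E\|g-\Pi g\|^2.
$$

Let $\Phi$ be the map of Theorem 2.2(c), and set $X=\Phi(g)$. Define $\theta=\mathbb EX$ and $\Sigma=\operatorname{Cov}X$, extended by zero on $H^\perp$. Since $\Phi$ is 1-Lipschitz, the Gaussian Poincaré inequality gives $\Sigma\preceq I$.

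**Step 1: The inclusion.** For $h\in C$, the random variable $Z=\langle X,h\rangle$ is nonnegative and log-concave. Its survival function $R(t)=\mathbb P(Z\ge t)$ is log-concave with $R(0)=1$. Hence $R(a+b)\le R(a)R(b)$ for $a,b\ge0$. Integrating over $a$ and $b$ gives $\tfrac12\mathbb EZ^2\le(\mathbb EZ)^2$. This means

$$
\|\Sigma^{1/2}h\|^2=\operatorname{Var}Z\le(\mathbb EZ)^2=\langle\theta,h\rangle^2,
$$

and $\langle\theta,h\rangle=\mathbb EZ\ge0$.

**Step 2: Two identities.** Conditioning on a cone does not change the law of $\|g\|$. Therefore $\mathbb E\|X\|^2=k$, and

$$
\operatorname{tr}(I-\Sigma)=n-k+\|\theta\|^2.\tag{B.1}
$$

Gaussian integration by parts and the relation $\Pi g\perp g-\Pi g$ give

$$
\mathbb E\operatorname{tr}\nabla\Pi(g)=\mathbb E\langle g,\Pi g\rangle=\mathbb E\|\Pi g\|^2=k-\delta'.\tag{B.2}
$$

**Step 3: Transport is close to projection.** We claim that

$$
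\mathbb E\|\Phi(g)-\Pi g\|^2\le\delta'.\tag{B.3}
$$

For $0<t<1$, consider $\Phi_t=(1-t)\Phi+t\Pi$. This map is Lipschitz and takes values in $P$.

Suppose that $\Phi_t(a)=\Phi_t(b)$. Both $\Phi$ and $\Pi$ are monotone, so $\langle\Phi(a)-\Phi(b),a-b\rangle=0$. For a 1-Lipschitz gradient of a convex function, this inner product is at least $\|\Phi(a)-\Phi(b)\|^2$. Hence $\Phi(a)=\Phi(b)$, and $\Phi_t$ is injective on a set of full measure.

The area formula now gives $\int\varphi(\Phi_t)\det\nabla\Phi_t\le\gamma(P)$. Dividing by $\gamma(P)$ and using (2.2), we obtain

$$
\mathbb E\left[\exp\Big(\frac{\|\Phi\|^2-\|\Phi_t\|^2}{2}\Big)\,\frac{\det\nabla\Phi_t}{\det\nabla\Phi}\right]\le1,\tag{B.4}
$$

where all functions are evaluated at $g$.

Almost everywhere, $J=\nabla\Phi$ and $Q=\nabla\Pi$ are symmetric, with $0\prec J\preceq I$ and $0\preceq Q\preceq I$. The matrix $J^{-1}Q$ has the same eigenvalues as $Q^{1/2}J^{-1}Q^{1/2}$, and $Q^{1/2}J^{-1}Q^{1/2}\succeq Q$. Therefore

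$$
\frac{\det\nabla\Phi_t}{\det\nabla\Phi}=\det\big((1-t)I+tJ^{-1}Q\big)\ge\det\big(I-t(I-Q)\big)\ge(1-t)^{k-\operatorname{tr}Q}.
$$

The last step uses $1-ta\ge(1-t)^a$ for $a\in[0,1]$.

Insert this estimate into (B.4). Jensen's inequality and (B.2) yield

$$
t\,\mathbb E\langle\Phi,\Phi-\Pi\rangle-\frac{t^2}{2}\,\mathbb E\|\Phi-\Pi\|^2+\delta'\log(1-t)\le0.
$$

Dividing by $t$ and letting $t\to0$ gives $\mathbb E\langle\Phi,\Phi-\Pi\rangle\le\delta'$. Consequently,

$$
\mathbb E\|\Phi-\Pi\|^2=2\,\mathbb E\langle\Phi,\Phi-\Pi\rangle-\mathbb E\|\Phi\|^2+\mathbb E\|\Pi\|^2\le2\delta'-k+(k-\delta')=\delta'.
$$

This proves (B.3).

**Step 4: Conclusion.** Write $\theta=\mathbb E[\Phi(g)-\Pi g]+\mathbb E[\Pi g-g]$. By (B.3) and the definition of $\delta'$, both terms have norm at most $\sqrt{\delta'}$. Thus $\|\theta\|^2\le4\delta'\le4\delta(C)$. By (B.1), we also get $\operatorname{tr}(I-\Sigma)\le n-k+4\delta'\le4\delta(C)$. ∎

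### B.2 Proof of Theorem 4.3(a),(b)

**(a)** Take $\theta$ and $M=\Sigma^{1/2}$ from Theorem 4.1. Since $(1-a)^2\le1-a^2$ on $[0,1]$, we have $\|I-M\|_F^2\le\operatorname{tr}(I-\Sigma)$. Hence $\kappa(C)\le8\delta(C)$.

**(b)** We use the following lemma.

**Lemma B.1.** *Let $M$ be symmetric with $0\preceq M\preceq I$, and let $\kappa>0$ satisfy $\kappa\ge\|\theta\|^2+\|I-M\|_F^2$. Suppose that there are vectors $a_1,\dots,a_N$ such that, for all $\tau>0$,*

$$
\tau\theta+Mz\in C^*\quad\text{whenever}\quad z\in S_\tau=\{z:|\langle z,a_i\rangle|\le\tau\|a_i\|\text{ for all }i\}.
$$

*Then $\delta(C)\le11\,\kappa\log(e+N/\kappa)$.*

*Proof.* Put $\tau^2=2\log(e+N/\kappa)\ge2$. Each slab has measure at least $1-q$, where $q=e^{-\tau^2/2}\le\min\{1/e,\kappa/N\}$. Theorem 2.2(a),(b) gives

$$
\mathbb E\operatorname{dist}^2(g,S_\tau)\le-2N\log(1-q)\le3.2\,\kappa.
$$

Since $M$ is a contraction,

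$$
\operatorname{dist}(g,C^*)\le\|(I-M)g-\tau\theta\|+\operatorname{dist}(g,S_\tau).
$$

The first term has second moment $\|I-M\|_F^2+\tau^2\|\theta\|^2\le\tau^2\kappa$. Hence

$$
\delta(C)\le(\tau+\sqrt{3.2})^2\kappa\le5.5\,\tau^2\kappa.\qquad∎
$$

Now let $(\theta,M)$ be optimal in Definition 4.2. Replacing $M$ by $(M^\top M)^{1/2}$ preserves $\|Mh\|$ and $\|M\|_F$, and it does not decrease $\operatorname{tr}M$. Truncating the eigenvalues at one then increases neither $\|Mh\|$ nor $\|I-M\|_F$. We may thus assume that $M$ is symmetric with $0\preceq M\preceq I$.

Let $h_1,\dots,h_N$ generate $C$, and put $a_i=Mh_i$. For $z\in S_\tau$,

$$
\langle\tau\theta+Mz,h_i\rangle\ge\tau\big(\langle\theta,h_i\rangle-\|Mh_i\|\big)\ge0.
$$

Lemma B.1 applies, because $\kappa(C)\ge1/2$ for $C\neq\{0\}$ by the unit vector test at the end of Appendix A.2. ∎

### B.3 Proof of Theorem 4.5 and Corollary 4.6

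*Upper bound.* Let $(u,W)$ be feasible. Multiplying $W$ from the right by a contraction preserves feasibility. By the polar decomposition and truncation of eigenvalues, we can choose the contraction so that $M=BW$ becomes symmetric with $0\preceq M\preceq I$, without increasing the objective.

If $|\langle z,W_j\rangle|\le\tau\|W_j\|$ for all $j$, then $\tau u+Wz$ is nonnegative and lies in $\ker E$. Hence $\tau Bu+Mz\in C^*$. Apply Lemma B.1 with $\theta=Bu$ and $a_j=W_j$, and pass to the infimum.

*Lower bound.* The case $C^*=\{0\}$ follows by taking $u=0$ and $W=0$. Otherwise, let $U=\{u\ge0:Eu=0\}$ and $\delta=\delta(C)$.

The cone $U$ is finitely generated. By Carathéodory's theorem, every $v\in C^*$ is a nonnegative combination of linearly independent images of its generators. Choosing the first such set in a fixed order defines a Borel map $u:C^*\to U$ with $Bu(v)=v$, $u(0)=0$ and

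$$
b_j=\sup_{v\ne0}\frac{u_j(v)}{\|v\|}<\infty\qquad(j\in[N]).
$$

For each $j$, pick $v^j\neq0$ attaining at least half of this supremum, and put $\bar u=\sum_ju(v^j)/\|v^j\|$. Then $\bar u\in U$, $\bar u_j\ge b_j/2$ and $\|B\bar u\|\le N$.

Let $Y=\Pi_{C^*}g$ and $t^2=8\log(4N\sqrt n)$. Define

$$
W=\mathbb E\big[u(Y)\,g^\top\big],\qquad u^*=t\,\mathbb E\,u(Y)+\bar u/N.
$$

Both are annihilated by $E$. Let $a$ be a unit vector and $Z=\langle g,a\rangle$. We have $0\le u_j(Y)\le b_j\|g\|$. Splitting at $Z=t$ and applying the Cauchy–Schwarz inequality twice gives

$$
\langle W_j,a\rangle\le t\,\mathbb Eu_j(Y)+b_j\,\mathbb E\big[\|g\|Z\mathbf 1_{Z>t}\big]\le t\,\mathbb Eu_j(Y)+b_j\sqrt n\,3^{1/4}e^{-t^2/8}\le u_j^*.
$$

So $(u^*,W)$ is feasible.

Since $\|\mathbb EY\|=\|\mathbb E(Y-g)\|\le\sqrt\delta$, we have $\|Bu^*\|\le t\sqrt\delta+1$. Bessel's inequality gives

$$
\|I-BW\|_F^2=\big\|\mathbb E[(g-Y)g^\top]\big\|_F^2\le\mathbb E\|g-Y\|^2=\delta.
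$$

Using $\delta\ge1/2$ and $t^2\ge11$, we conclude that

$$
\kappa_{B,E}\le\big((t+\sqrt2)^2+1\big)\delta\le18\,\delta\log(4nN).\qquad∎
$$

*Proof of Corollary 4.6.* The cone $(-C)^*$ is generated by the subdifferential. It consists of the vectors $\Psi^\top w$ with $w_j=\lambda\operatorname{sign}(\Psi x)_j$ on $S$ and $|w_j|\le\lambda$ off $S$, where $\lambda\ge0$. The nonnegative variables $\lambda$ and $\lambda\pm w_j$ for $j\notin S$ give a description (4.1) with $N\le2d$.

The program for $\kappa_\Psi$ is the program for $\kappa_{B,E}$ with the row of $W$ belonging to $\lambda$ set to zero. Thus $\kappa_{B,E}\le\kappa_\Psi$.

Conversely, multiply a feasible $W$ from the right by the projection $Q$ onto the orthogonal complement of that row. The row then vanishes, feasibility is preserved, and

$$
\|I-BWQ\|_F^2=\|(I-BW)Q\|_F^2+\|I-Q\|_F^2\le\|I-BW\|_F^2+1.
$$

Hence $\kappa_\Psi\le\kappa_{B,E}+1$. The claim follows from Theorem 4.5 and $\delta(-C)=\delta(C)\ge1/2$. ∎

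### B.4 Proof of Proposition 4.7 (Total Variation)

Identify a zero-mean vector $v$ with the sequence $u_j=\langle v,d_j\rangle$, where $u_0=u_n=0$. Then $\|v\|^2=\sum_j(u_j-u_{j-1})^2$.

Subgradients at $x$ correspond to sequences with $|u_j|\le1$ and $u_{j_i}=\epsilon_i$. The piecewise linear interpolant $\hat u$ has the least energy among them. This gives the formula for $\Gamma=\Gamma(x)$, and shows that $1/n\le\Gamma\le4(s+1)\le4n$.

The space $L_T$ consists of the zero-mean vectors whose jumps lie in $T$. If $a\le j\le b$ for consecutive elements $a<b$ of $T\cup\{0,n\}$, then

$$
r_j(T)^2=\frac{(j-a)(b-j)}{b-a}.\tag{B.5}
$$

*Lower bound.* Let $(T,v)$ be a certificate and $k=\#T$. Lemma 3.2 gives $k\ge s\ge1$.

If $k+1>n/2$, then $k>n/4\ge\sqrt{n\Gamma}/8$. Otherwise, some gap has length at least $n/(k+1)\ge2$, and (B.5) at its midpoint gives $\rho_k^2\ge n/(8(k+1))$. By (4.2),

$$
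k+\|v\|^2\ge\frac{k+1}{2}+\frac{n\Gamma}{8(k+1)}\ge\frac{\sqrt{n\Gamma}}2.
$$

In both cases, $s_*(x)\gtrsim s+\sqrt{n\Gamma}$.

*Upper bound.* Put $\ell=\lceil\sqrt{n/\Gamma}\rceil\le n$ and $\lambda=\sqrt\ell$. Let $T$ consist of the jumps and the multiples of $\ell$ in $[n-1]$, so that $\#T\le s+n/\ell$. Define $q_j=\operatorname{dist}(j,T\cup\{0,n\})^{1/2}$. By (B.5), we have $r_j(T)\le q_j\le\lambda$.

Let $u_j$ be the number $\lambda\hat u_j$, truncated to the interval $[-(\lambda-q_j),\lambda-q_j]$, and let $v$ be the corresponding vector. At the jumps, $u_{j_i}=\lambda\epsilon_i$, so $\langle v,\bar x\rangle=\lambda$. Hence $\mu_j(v)\ge q_j\ge r_j(T)$, and $(T,v)$ is a certificate.

Truncation gives

$$
|u_j-u_{j-1}|\le\max\{\lambda|\hat u_j-\hat u_{j-1}|,\;|q_j-q_{j-1}|\}.
$$

Each gap of $T\cup\{0,n\}$ contributes at most $2\sum_{i\le\ell}1/i\le2\log(e\ell)$ to $\sum_j(q_j-q_{j-1})^2$. Therefore

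$$
s_*(x)\le\#T+\ell\,\Gamma+2(\#T+1)\log(e\ell)\lesssim\big(s+\sqrt{n\Gamma}\big)\log(en).
$$

Theorem 3.3 now gives both bounds of the proposition. ∎
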